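\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\gln}{\mathfrak{gl}_N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rdet}{\operatorname{rdet}}
\newcommand{\Vo}{\mc V_{\bs 1}}
\newcommand{\B}{\bar{\mc B}_N}
\newcommand{\OC}{\mc O^C_N}
\newcommand{\ZN}{\mc Z_N}
\newcommand{\PB}{\mc P^{\bar{\mc B}}}
\newcommand{\PZ}{\mc P^{\mc Z}}
\newcommand{\PC}{\mc P^{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Bethe algebra without the Bethe ansatz]
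{Bethe algebra, Cherednik algebra and Calogero-Moser space
without the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Mukhin, Tarasov and
Varchenko that a Bethe algebra of the $\gln$ Gaudin model, the center
of the rational Cherednik algebra and the coordinate ring of the
Calogero-Moser space are isomorphic, with explicit generators going
to explicit generators.
\end{abstract}

\maketitle

\section{Introduction}
The higher Hamiltonians of the $\gln$ Gaudin model are the coefficients
of a row determinant, see \cite{T}. The algebra they generate is called
the Bethe algebra. Let $\B$ be its image on the subspace of weight
$(1,\dots,1)$ in the $N$-th tensor power of the vector representation,
with all parameters of the model treated as variables.

Mukhin, Tarasov and Varchenko showed in \cite{MTV1} that $\B$ is
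isomorphic both to the center $\ZN$ of the rational Cherednik algebra
and to the algebra $\OC$ of regular functions on the Calogero-Moser
space. Each of the three algebras is generated by the coefficients of a
polynomial in two variables, and the isomorphisms match these
polynomials. For an application to Calogero-Moser cells, see \cite{BGW}.

In \cite{MTV1}, the isomorphism with $\ZN$ uses the generalized Capelli
identity of \cite{MTV2}. The isomorphism with $\OC$ lies deeper. It is
deduced from the completeness of the Bethe ansatz for generic
parameters, from Wilson's correspondence between the Calogero-Moser
space and spaces of quasi-exponentials, and from Wilson's theorem that
generic points are dense, see \cite{Wi}. The companion paper
\cite{MTV3} expresses the Bethe polynomial through the Moser matrix,
again by means of the Bethe ansatz. The isomorphism $\OC\simeq\ZN$ is
due to Etingof and Ginzburg \cite{EG}. Its proof in
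\cite[Theorem 10.21]{E} relies on the Azumaya property of the Cherednik
algebra, on Poisson structures and on Wilson's connectedness theorem.

We prove both main theorems of \cite{MTV1} without any of these results,
see Theorems \ref{intertwine} and \ref{main}. We quote three textbook
facts: the PBW theorem for the Cherednik algebra, the Dunkl embedding,
and the generation of matrix invariants by traces. The commutativity of
$\B$, the Etingof-Ginzburg isomorphism and the irreducibility of the
Calogero-Moser space come out as consequences.

The main observation is the following. Under the Dunkl embedding, a
central element is a function, so it can be found by applying it to the
constant $1$. The central polynomial is a sum over the subsets of
$\{1,\dots,N\}$, and only the empty set and the singletons survive on
$1$. What remains is the expansion of the Calogero-Moser determinant
along a matrix of rank one. This matches the generators, and a
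comparison of leading terms shows that the resulting map is bijective.

Several ingredients are borrowed. The three polynomials, the map $\iota$,
the statements of Lemmas \ref{bethe} and \ref{central}, and the way they
give Theorem \ref{intertwine} come from \cite{MTV1}. So does the use of
leading terms to generate the center. Sums of antisymmetrizers over
subsets appear in \cite{MTV4}, \cite{Pu}, and Grassmann variables are a
standard tool for Capelli identities, see \cite{IU}. That Dunkl
operators act through the Moser matrix is known from \cite{EG},
\cite{Ch}, and the rank one expansion goes back to \cite{Wi}. Traces on
the Calogero-Moser space are reordered in \cite{MTV1}, \cite{AH}. The
reduction to products of at most $N$ traces is the argument used by
Domokos \cite{Do} for commuting matrices.

In Section \ref{sec BZ} we compare the Bethe polynomial with the central
polynomial. We state the isomorphism theorem in Section \ref{sec CM} and
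prove it in Section \ref{sec proof}. Section \ref{sec cor} contains two
corollaries.

\section{The Bethe algebra and the Cherednik algebra}\label{sec BZ}
For $T\subset\{1,\dots,N\}$, let $S_T\subset S_N$ be the subgroup fixing
every index outside $T$, and set $\al_T=\sum_{\si\in S_T}(-1)^\si\si$.
Sums over $T$ run over all subsets, including the empty one. Rational
functions of $u,v$ are expanded at infinity.

\subsection{The Bethe polynomial}
Let $V=\C^N$, with basis $\ep_1,\dots,\ep_N$ and matrix units $e_{ij}$.
Write $e_{ij}^{(a)}$ for $e_{ij}$ acting in the $a$-th factor of
$V^{\otimes N}$. Let $\C[\bs z,\bs\la]$ be the polynomial ring in
$z_1,\dots,z_N,\la_1,\dots,\la_N$. The generating series of the current
algebra $\gln[t]$ act on $V^{\otimes N}\otimes\C[\bs z,\bs\la]$ by
$e_{ij}(u)=\sum_a e_{ij}^{(a)}/(u-z_a)$. With $\partial=d/du$, put
\[
\mc D=\rdet\bigl(\delta_{ij}(\partial-\la_i)-e_{ji}(u)\bigr)_{i,j=1}^N
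=\partial^N+\sum_{i=1}^NB_i(u)\,\partial^{N-i},
\]
where $\rdet(a_{ij})=\sum_\si(-1)^\si a_{1\si(1)}\cdots a_{N\si(N)}$.

The subspace $\Vo$ of weight $(1,\dots,1)$ is the free
$\C[\bs z,\bs\la]$-module with basis
$\ep_\tau=\ep_{\tau(1)}\otimes\dots\otimes\ep_{\tau(N)}$, $\tau\in S_N$.
The coefficients of the series $B_i(u)$ are $\C[\bs z,\bs\la]$-linear
and preserve $\Vo$. The {\it Bethe algebra} $\B$ is the unital
subalgebra of $\operatorname{End}_\C\Vo$ that they generate. The
{\it Bethe polynomial} is
\[
\PB=\prod_{a=1}^N(u-z_a)\,\Bigl(v^N+\sum_{i=1}^NB_i(u)\,v^{N-i}\Bigr)
\Big|_{\Vo}.
\]

\begin{lem}\label{bethe}
For every $\tau\in S_N$,
\[
\PB\ep_\tau=\sum_T(-1)^{|T|}\prod_{k\notin T}(v-\la_k)(u-z_{\tau^{-1}(k)})
\sum_{\si\in S_T}(-1)^\si\ep_{\si\tau}.
\]
\end{lem}
\begin{proof}
Let $\xi_1,\dots,\xi_N$ be Grassmann variables commuting with all the
operators above. Set
\begin{gather*}
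w_k=(u-z_{\tau^{-1}(k)})^{-1},\qquad
\zeta_{ik}=\sum_j\xi_j\,e_{ji}^{(\tau^{-1}(k))},\\
\eta_i=\xi_i(\partial-\la_i)-\sum_kw_k\zeta_{ik},\qquad
\bar\eta_i=\xi_i(v-\la_i)-w_i\zeta_{ii}.
\end{gather*}
Then $\eta_1\cdots\eta_N=\xi_1\cdots\xi_N\,\mc D$. The element
$\zeta_{ik}$ anticommutes with $\bar\eta_l$ for $l\ne k$. The
multiplication rule for matrix units gives
\[
\zeta_{ik}\zeta_{kk}=-\xi_i\zeta_{kk},\qquad
\zeta_{ik}\,\ep_\tau=0\quad\text{for } i\ne k.
\]

We claim that the operator
\[
e^{-uv}\eta_ie^{uv}-\bar\eta_i=\xi_i\partial-\sum_{k\ne i}w_k\zeta_{ik}
\]
kills $\bar\eta_{i+1}\cdots\bar\eta_N\ep_\tau$. The terms with $k<i$ give
zero. For $k>i$, combine the $k$-th term with the term of the Leibniz
rule in which $\partial$ falls on $\bar\eta_k$. After the other factors
$\bar\eta_l$ are moved to the left, we are left with
\[
(\xi_i\bar\eta_k'-w_k\zeta_{ik}\bar\eta_k)\,\ep_\tau
=w_k^2(\xi_i\zeta_{kk}+\zeta_{ik}\zeta_{kk})\,\ep_\tau=0.
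\]
This proves the claim. Hence
$\eta_1\cdots\eta_N\,e^{uv}\ep_\tau=e^{uv}\bar\eta_1\cdots\bar\eta_N\ep_\tau$.
Expand the last product, taking $-w_k\zeta_{kk}$ for $k\in T$ and
$\xi_k(v-\la_k)$ for $k\notin T$. The result is
\[
\xi_1\cdots\xi_N\sum_T(-1)^{|T|}\prod_{k\notin T}(v-\la_k)
\prod_{k\in T}w_k\sum_{\si\in S_T}(-1)^\si\ep_{\si\tau}.
\]
It remains to divide by $w_1\cdots w_N$.
\end{proof}

Thus $\PB=\sum_{i,j=0}^N\bar b_{ij}u^{N-i}v^{N-j}$ for some operators
$\bar b_{ij}$ on $\Vo$. They lie in $\B$: indeed,
$B_1(u)=-\sum_k\la_k-\sum_a(u-z_a)^{-1}$ on $\Vo$, so $\B$ contains all
symmetric polynomials in $\bs z$. They also generate $\B$, since we
recover the $B_i(u)$ on dividing $\PB$ by its coefficient of $v^N$.

\subsection{The Cherednik algebra}\label{sec H}
The {\it rational Cherednik algebra} $H_N$ is generated by $S_N$,
commuting elements $x_1,\dots,x_N$ and commuting elements
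$y_1,\dots,y_N$, subject to $\si x_i=x_{\si(i)}\si$,
$\si y_i=y_{\si(i)}\si$ and
\[
[x_i,y_j]=s_{ij}\quad(i\ne j),\qquad [x_i,y_i]=-\sum_{j\ne i}s_{ij},
\]
where the $s_{ij}$ are the transpositions. Its center is denoted by $\ZN$.

Let $A=\C(x_1,\dots,x_N)[p_1,\dots,p_N]$, with $S_N$ permuting both sets
of variables simultaneously. We use two standard facts, see \cite{Du}
and \cite[Theorem 1.3 and Section 4]{EG}.
\begin{itemize}
\item {\it PBW theorem.} The products $\bs x^{\bs a}\si\bs y^{\bs b}$,
where $\bs a,\bs b\in\Z_{\ge0}^N$ and $\si\in S_N$, form a basis of $H_N$.
\item {\it Dunkl embedding.} There is an injective homomorphism
$H_N\to A\rtimes S_N$ with
\begin{equation}\label{dunkl}
x_i\mapsto x_i,\qquad \si\mapsto\si,\qquad
y_i\mapsto p_i+\sum_{j\ne i}\frac1{x_j-x_i}\,s_{ij}.
\end{equation}
\end{itemize}
From now on $H_N$ is a subalgebra of $A\rtimes S_N$. An element
$\sum_\si f_\si\si$ commutes with all $x_i$ only if $f_\si=0$ for
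$\si\ne1$. So an element of $H_N$ commuting with $S_N$ and with $x_1$
lies in $A^{S_N}$, and is therefore central. In particular,
$\ZN=H_N\cap A^{S_N}$.

\subsection{The central polynomial}
Set
\[
\PZ=\sum_T(-1)^{|T|}\prod_{k\notin T}(v-x_k)\ \al_T\prod_{k\notin T}(u-y_k)
=\sum_{i,j=0}^Nc_{ij}u^{N-i}v^{N-j}.
\]
Collecting the terms with a given permutation, we get the form used
in \cite{MTV1},
\[
\PZ=(-1)^N\sum_{\si\in S_N}(-1)^\si
:\!\prod_{\si(k)=k}\bigl(1-(v-x_k)(u-y_k)\bigr)\!:\si,
\]
where the colons put the $x$'s to the left of the $y$'s. (We index the
coefficients of all our polynomials in the same way; in \cite{MTV1} the
indices of $c_{ij}$ are interchanged.)

\begin{lem}\label{central}
All $c_{ij}$ belong to $\ZN$.
\end{lem}
\begin{proof}
For $u,v\in\C$, the substitution $x_k\mapsto v-x_k$, $y_k\mapsto u-y_k$
is an automorphism of $H_N$. So it is enough to show that
\[
c=\sum_T(-1)^{|T|}x^T\al_T\,y^T,\qquad\text{where}\quad
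x^T=\prod_{k\notin T}x_k,\quad y^T=\prod_{k\notin T}y_k,
\]
is central. Since $c$ commutes with $S_N$, we only need $[x_1,c]=0$.
The defining relations give
\[
[x_1,y^T]=\sum_{j\notin T}s_{1j}\,y^{T\cup j}\quad\text{if }1\in T,\qquad
[x_1,y^T]=-\sum_{j\in T}s_{1j}\,y^{T\cup 1}\quad\text{if }1\notin T.
\]
Also, $[x_1,\al_T]=0$ if $1\notin T$. Hence every term of $[x_1,c]$ ends
in some $y^U$ with $1\in U$. Fix such a set $U$, and let
$\al=\al_{U\setminus1}$, $J=\sum_{j\in U\setminus1}s_{1j}$. The terms
ending in $y^U$ come from $T=U$, from $T=U\setminus j$ with $j\ne1$,
and from $T=U\setminus1$. Since
$x_j\al_{U\setminus j}s_{1j}=s_{1j}\al x_1$, they add up to
\[
(-1)^{|U|}\,x^U\bigl([x_1,\al_U]-J\al x_1+x_1\al J\bigr)\,y^U.
\]
This is zero, because $\al_U=\al-\al J=\al-J\al$ and $x_1$ commutes
with $\al$.
\end{proof}

\subsection{Comparison of the two polynomials}
By the PBW theorem, the formula
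\[
\iota\bigl(f(\bs z)\,q(\bs\la)\,\ep_\tau\bigr)=q(\bs x)\,\tau f(\bs y)
\]
defines a linear isomorphism $\iota:\Vo\to H_N$.

\begin{thm}\label{intertwine}
We have $\iota\,\PB=\PZ\iota$, where $\PZ$ acts on $H_N$ by multiplication.
\end{thm}
\begin{proof}
By Lemma \ref{bethe} and the relation $\tau y_{\tau^{-1}(k)}=y_k\tau$,
the left side sends $f(\bs z)q(\bs\la)\ep_\tau$ to
$q(\bs x)\,\PZ\,\tau f(\bs y)$. By Lemma \ref{central}, we may move
$\PZ$ to the front.
\end{proof}

\section{The Calogero-Moser space}\label{sec CM}
Let $\tilde C_N$ be the set of pairs $(Z,\La)$ of complex $N\times N$
matrices for which
\[
K=[Z,\La]+1
\]
has rank one. Let $\OC$ be the algebra of functions on $\tilde C_N$
obtained by restricting the polynomials in $(Z,\La)$ that are invariant
under simultaneous conjugation. This is the coordinate ring of the
{\it Calogero-Moser space} $C_N=\tilde C_N/GL_N$. Set
\[
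\PC=\det\bigl((v-\La)(u-Z)-1\bigr)=\sum_{i,j=0}^Nm_{ij}u^{N-i}v^{N-j}.
\]

\begin{thm}\label{main}
The families $m_{ij}$, $\bar b_{ij}$, $c_{ij}$ generate the algebras
$\OC$, $\B$, $\ZN$, respectively. The assignments
$m_{ij}\mapsto\bar b_{ij}\mapsto c_{ij}$ extend to algebra isomorphisms
\[
\OC\ \xrightarrow{\ \sim\ }\ \B\ \xrightarrow{\ \sim\ }\ \ZN.
\]
\end{thm}

The proof occupies the next section.

\section{Proof of Theorem \ref{main}}\label{sec proof}
\subsection{Functions on the Calogero-Moser space}
For a noncommutative polynomial $W$ in $Z$ and $\La$, write
$\av W=\tr(WK)\in\OC$. Let $g_{ab}=\av{\La^aZ^b}$; note that $g_{00}=N$.
We have
\[
(v-\La)(u-Z)-1=(u-Z)(v-\La)-K,
\]
and $\det(M-K)=\det M\,(1-\tr(M^{-1}K))$ for any invertible $M$, because
$K$ has rank one. Therefore
\begin{equation}\label{rank one}
\PC=\det(u-Z)\det(v-\La)\Bigl(1-\sum_{a,b\ge0}g_{ab}\,v^{-a-1}u^{-b-1}\Bigr).
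\end{equation}

Let $\mu=\{(a_1,b_1),\dots,(a_k,b_k)\}$, $k\ge0$, be a multiset of nonzero
pairs of nonnegative integers. We call $k$ its {\it length} and
$b_1+\dots+b_k$ its {\it weight}, and put $g_\mu=\prod_ig_{a_ib_i}$.

\begin{lem}\label{span}
The functions $g_\mu$ with $\mu$ of length at most $N$ span $\OC$.
\end{lem}
\begin{proof}
Let $F_d$ be the span of all $g_\mu$ of weight at most $d$, with
$F_{-1}=0$. Then $F_dF_{d'}\subset F_{d+d'}$. We first show that if $W$
is a word with $a$ letters $\La$ and $b$ letters $Z$, then
\begin{equation}\label{words}
\av W\equiv g_{ab},\qquad \tr W\equiv g_{ab}\pmod{F_{b-1}}.
\end{equation}
Since $K$ has rank one, $\av{W'KW''}=\av{W'}\av{W''}$. So interchanging
two adjacent letters of $W$ changes $\av W$, up to sign, by
\[
\av{W'[Z,\La]W''}=\av{W'}\av{W''}-\av{W'W''},
\]
where $W'$ and $W''$ together contain $b-1$ letters $Z$. The first
congruence follows by induction on $b$.

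Let $\delta$ be the derivation of the free algebra with $\delta\La=1$,
$\delta Z=0$. Let $U$ be a word with $b$ letters $Z$. Expand
$\tr[Z,U]=0$ using $[Z,\La]=K-1$, and apply the first congruence:
\[
\tr(\delta U)=\sum_{U=U'\La U''}\av{U''U'}\equiv
\sum_{U=U'\La U''}\av{U'U''}=\av{\delta U}\pmod{F_{b-1}}.
\]
Now $W$ is a linear combination of such elements $\delta U$, since it is
the image under $\delta$ of the finite sum
$\sum_{r\ge0}(-1)^r\La^{r+1}\delta^r(W)/(r+1)!$. Hence
$\tr W\equiv\av W$, and \eqref{words} is proved.

The invariant polynomials of a pair of matrices are generated by traces
of words, see \cite[Theorem 1.3]{Pr}. So by \eqref{words}, the $g_\mu$
span $\OC$. Suppose that $\mu$ has weight $d$ and length $k>N$, and let
$W_i=\La^{a_i}Z^{b_i}$. The antisymmetrizer vanishes on
$(\C^N)^{\otimes k}$. Multiplying it by $W_1\otimes\dots\otimes W_k$ and
taking the trace, we get
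\[
\sum_{\si\in S_k}(-1)^\si\prod_{\text{cycles }(i_1\dots i_r)\text{ of }\si}
\tr(W_{i_1}\cdots W_{i_r})=0.
\]
Modulo $F_{d-1}$, the term $\si=1$ is $g_\mu$, and every other term is
$\pm g_\nu$ with $\nu$ of weight $d$ and length less than $k$. Induction
on the weight, and for a fixed weight on the length, finishes the proof.
\end{proof}

\subsection{The Moser matrix}
Let $X=\operatorname{diag}(x_1,\dots,x_N)$, and let $L$ be the matrix
with $L_{ii}=p_i$ and $L_{ij}=(x_j-x_i)^{-1}$ for $i\ne j$. Every entry
of $[L,X]+1$ equals $1$. Thus $(L,X)\in\tilde C_N$ whenever the $x_i$ are
distinct, and the substitution $Z=L$, $\La=X$ is a well-defined
homomorphism
\[
\theta:\ \OC\to A.
\]

\begin{prop}\label{key}
We have $\theta(\PC)=\PZ$, that is, $\theta(m_{ij})=c_{ij}$.
\end{prop}
\begin{proof}
The algebra $A\rtimes S_N$ acts on $A$; we write this action with a dot.
Call a column $f\in A^N$ equivariant if $\si\cdot f_i=f_{\si(i)}$ for all
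$\si$ and $i$. For such a column, \eqref{dunkl} gives
$y_i\cdot f_i=(Lf)_i$, and $Lf$ is again equivariant. Starting from the
column of ones, we find that $y_i^b\cdot1$ is the sum of the $i$-th row
of $L^b$. Hence
\begin{equation}\label{theta g}
\theta(g_{ab})=\sum_{i=1}^Nx_i^ay_i^b\cdot1.
\end{equation}

By Lemma \ref{central}, the coefficients of $\PZ$ lie in $A^{S_N}$, so
$\PZ=\PZ\cdot1$. If $|T|\ge2$, then $\al_T$ kills $1$ and commutes with
$y_k$ for $k\notin T$. So only the subsets with $|T|\le1$ contribute to
$\PZ\cdot 1$. The polynomial $\chi(u)=\prod_k(u-y_k)$ is the coefficient
of $v^N$ in $\PZ$, so it lies in $A^{S_N}[u]$ and can be factored out:
\[
\PZ=\chi(u)\det(v-X)\Bigl(1-\sum_{i=1}^N(v-x_i)^{-1}(u-y_i)^{-1}\cdot1\Bigr).
\]
By \eqref{rank one} and \eqref{theta g}, it remains to check that
$\chi(u)=\det(u-L)$. Since $\tr(Z^b[Z,\La])=0$, we have $g_{0b}=\tr Z^b$,
and \eqref{theta g} gives
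\[
\chi'(u)/\chi(u)=\sum_{i=1}^N(u-y_i)^{-1}\cdot1=\tr\,(u-L)^{-1}.
\]
So the monic polynomials $\chi(u)$ and $\det(u-L)$ have the same
logarithmic derivative, and they coincide.
\end{proof}

\subsection{End of the proof}\label{sec end}
The monic polynomials $\det(u-Z)$ and $\det(v-\La)$ are the coefficients
of $v^N$ and $u^N$ in $\PC$. By \eqref{rank one}, each $g_{ab}$ is then a
polynomial in the $m_{ij}$. So the $m_{ij}$ generate $\OC$ by
Lemma \ref{span}. By Proposition \ref{key} and Lemma \ref{central},
$\theta$ maps $\OC$ into $\ZN$.

The {\it leading term} of a nonzero element of $A\rtimes S_N$ is its
component of highest degree in $p_1,\dots,p_N$. The leading terms
$\bs x^{\bs a}\si\bs p^{\bs b}$ of the PBW basis are linearly independent.
Hence the leading term of any element of $H_N$ lies in
$\C[\bs x,\bs p]\rtimes S_N$, and that of any element of $\ZN$ lies in
$\C[\bs x,\bs p]^{S_N}$.

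By \eqref{theta g}, the leading term of $\theta(g_\mu)$ is
\[
\pi_\mu=\prod_{(a,b)\in\mu}\ \sum_{i=1}^Nx_i^ap_i^b.
\]
The $\pi_\mu$ of length $k\le N$ form a basis of $\C[\bs x,\bs p]^{S_N}$.
Indeed, $\pi_\mu$ is a positive multiple of the orbit sum of
$\prod_{i=1}^kx_i^{a_i}p_i^{b_i}$ plus orbit sums of monomials involving
fewer than $k$ indices. It follows that the $\theta(g_\mu)$ of length at
most $N$ are linearly independent. They also span $\ZN$: subtracting a
combination of them from a nonzero central element lowers its degree
in $\bs p$.

By Lemma \ref{span}, $\theta$ therefore takes a spanning family of $\OC$
to a basis of $\ZN$. So $\theta:\OC\to\ZN$ is an isomorphism, and the
elements $c_{ij}=\theta(m_{ij})$ generate $\ZN$. Finally, by
Theorem \ref{intertwine}, conjugation by $\iota$ takes the generators
$\bar b_{ij}$ of $\B$ to the operators of multiplication by $c_{ij}$.
Since $\ZN$ acts faithfully on $H_N$, this is an isomorphism $\B\to\ZN$.
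Composing its inverse with $\theta$, we obtain the isomorphism
$\OC\to\B$ sending $m_{ij}$ to $\bar b_{ij}$.
\qed

\section{Corollaries of Theorem \ref{main}}\label{sec cor}
\subsection{Irreducibility}
\begin{cor}[\cite{Wi}]
The variety $C_N$ is irreducible, and the pairs $(Z,\La)$ in which $\La$
has simple spectrum are dense in it.
\end{cor}
\begin{proof}
The map $\theta$ is injective and $A$ is a domain.
\end{proof}

\subsection{The spherical subalgebra}
Let $e=\frac1{N!}\sum_{\si\in S_N}\si$.
\begin{cor}[\cite{EG}, \cite{MTV1}]
The map $\ZN\to eH_Ne$, $c\mapsto ce$, is an isomorphism. Consequently,
$\iota^{-1}(eH_Ne)\subset\Vo$ is the regular representation of
$\B\simeq\OC$.
\end{cor}
\begin{proof}
Every element of $eH_Ne$ equals $fe$ for a unique $f\in A^{S_N}$. Since
$fe\in H_N$, the leading term of $f$ lies in $\C[\bs x,\bs p]^{S_N}$.
Induction on the degree, as in Section \ref{sec end}, gives $f\in\ZN$.
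The second statement follows from Theorem \ref{intertwine}.
\end{proof}

\end{document}
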